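\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\hC}{\widehat{\mathfrak C}}
\newcommand{\oC}{\overline{C}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Mor}{{\mathcal M}or}
\newcommand{\OC}{{\mathcal O}{\mathcal C}_\infty}
\newcommand{\var}{\varepsilon}

\renewcommand{\thesubsection}{{\bf\arabic{section}.\arabic{subsection}}}
\renewcommand{\thesubsubsection}{{\bf\arabic{section}.\arabic{subsection}.\arabic{subsubsection}}}

\begin{document}
\sloppy

\title{Clusters, configuration spaces and homotopy morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Merkulov's theorem that certain compactified
configuration spaces of points in the plane and in the upper half-plane have as their face
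complex the 4-coloured operad of morphisms of open-closed homotopy algebras. The operad
structure, its freeness, the boundary faces and their signs are all read from one orthogonal
decomposition of a vector space. The proof uses no atlas, no iterated blow-up and no previous
result on the Fulton--MacPherson or Kontsevich compactifications.
\end{abstract}

\maketitle

\section{\bf Introduction}

{\bf 1.1. Configuration spaces}. Merkulov \cite{Me} compactified the spaces of configurations
modulo translations in $\C$ and in the closed upper half-plane by recording the shape and the
size of every subconfiguration. His central result, Theorem 6.2 of \cite{Me}, identifies the face
complex of the resulting operad with $\Mor(\OC)$, the operad which governs two open-closed
homotopy algebras (OCHAs) \cite{KS} and a homotopy morphism between them. The corresponding
statements for $A_\infty$- and $L_\infty$-morphisms \cite[3.1.1 and 5.1.1]{Me} are special cases.
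The purpose of this note is to prove that theorem in a simple way.

\medskip

{\bf 1.2. Charts indexed by trees}. The argument in \cite{Me} lists three families of
degenerations. It leaves to the reader the check that they have codimension one and that there
are no others, and it relies for the local structure on an atlas indexed by metric trees.
Detailed treatments of related spaces also build a chart near every stratum: see
\cite{Ga,Si,LV} for the Fulton--MacPherson spaces, and Ma'u and Woodward \cite{MW} for the
multiplihedra, the closest case worked out in full. For spaces of morphisms this route has an
extra difficulty. As shown in \cite{MW}, the deep strata have toric singularities, so that the
stratification is not that of a manifold with corners.

\medskip

{\bf 1.3. One splitting}. We avoid looking at neighbourhoods of deep strata at all. Given a
partition $\pi$ of the points, write a configuration as
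$$
(\text{positions of the blocks of }\pi)\ +\ (\text{positions inside the blocks}).
$$
The proof consists of three uses of this linear splitting.
\begin{itemize}
\item[(i)] The spaces of algebras sit inside the spaces of morphisms, as the loci where all sizes
are $0$ or all sizes are $\infty$. So one formula defines all the compositions.
\item[(ii)] The shape and size of the whole configuration single out a partition, and with it a
unique factorization of a limit point at its root. This is freeness, and the list of codimension
one strata follows by counting dimensions.
\item[(iii)] Near such a stratum one summand of the splitting tends to $0$ or to $\infty$ and
nothing else happens. So the incidence number is the sign of a determinant. The differential on the
spaces of algebras then follows from $\partial^2=0$.
\end{itemize}
In particular the known face complexes of the Fulton--MacPherson and Kontsevich spaces
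\cite{GJ,Ko,KS} come out of the proof.

Two ingredients are borrowed. The splitting is the classical cluster decomposition of the
$n$-body problem. It also underlies the many-body compactifications \cite{Kt,KM}, which are
different spaces obtained by iterated blow-ups. Our composition formula extends the usual one for
the Fulton--MacPherson operad \cite{LV}, written in coordinates indexed by subsets as in
\cite[\S4]{CS}, to sizes and to boundary points.

\medskip

{\bf 1.4. Content of the paper}. Section 2 contains the definitions and the statement. The proof
occupies \S3 and \S\S4.1--4.3. Section 5 is a complement which the proof does not use: there we
show that the spaces are semialgebraic manifolds with boundary. The Appendix checks our
presentation of $\Mor(\OC)$ against the definition in \cite{KS}.

\medskip

{\bf 1.5. Some notation}. For a Euclidean space $E\neq 0$ with unit sphere $S(E)$ we put
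$$
\hE:=[0,\infty]\times S(E),
$$
and embed $E\setminus 0$ into $\hE$ by $p\mapsto(|p|,p/|p|)$. The two coordinates are called
{\em size}\, and {\em direction}. The map $r\mapsto r/(1+r)$ makes $[0,\infty]$ a compact
semialgebraic set. We need two evident facts.
\begin{itemize}
\item[(P1)] A linear map $L:E\to E'$ extends continuously to the open set
$\{(r,u)\in\hE\mid Lu\neq0\}$ by the formula $L(r,u)=(r|Lu|,Lu/|Lu|)$.
\item[(P2)] If $p^k\to x$ in $\hE$ and $|h^k|/|p^k|\to0$, then $p^k+h^k\to x$.
\end{itemize}
Chains have coefficients in $\Z$ or in any field, and a $d$-chain has degree $-d$. Boundaries are
oriented by putting the outward normal first. Trees have their root at the top.

\section{\bf Configuration spaces and the operad of OCHA morphisms}

\subsection{Clusters}
A {\em cluster}\, $N$ is a non-empty finite set of {\em inputs}, where each input, and also $N$
itself, is declared {\em closed}\, or {\em open}. A closed cluster is allowed only closed inputs.
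Suppose that $N$ has $n$ closed and $m$ open inputs. Let
$$
E_N\subset\C^n\times\R^m
$$
be the orthogonal complement of the diagonal translations, which are taken complex if $N$ is
closed and real if $N$ is open. Its dimension $e(N)$ is $2n-2$, respectively $2n+m-1$. We call $N$
{\em trivial}\, if $e(N)=0$, that is, if it has a single input, of the same kind as $N$.

Let $\fC_N\subset E_N$ be the open cone of {\em configurations}: the points are distinct and, if
$N$ is open, the closed inputs lie in the open upper half-plane $\bbH$. Put
$C_N:=\fC_N\cap S(E_N)$; this is empty for trivial $N$. The connected components of $\fC_N$, and
of $C_N$ for non-trivial $N$, correspond to the orderings of the open inputs.

A {\em subcluster}\, $A\leq N$ is a cluster formed by some of the inputs of $N$, which is required
to be closed if $N$ is. Thus a set of closed inputs of an open cluster gives two subclusters.
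Extension by zero embeds $E_A$ into $E_N$. The orthogonal projection $p\mapsto p_A$ forgets the
other points and recentres; it sends $\fC_N$ to $\fC_A$.

\subsection{Compactifications}
Define $\hC_N$ to be the closure of the image of
$$
\fC_N\longrightarrow\Pi_N:=\prod_{A\leq N\ \text{non-trivial}}\hE_A,\qquad p\longmapsto(p_A).
$$
Keeping only the directions, define $\oC_N$ to be the closure of the image of $\fC_N$ in
$\prod_A S(E_A)$. These are compact semialgebraic sets. Let
$$
\oC^{in}_N\subset\hC_N\supset\oC^{out}_N
$$
be the subsets on which all sizes are $0$, respectively $\infty$. Each is a copy of $\oC_N$,
because the terms of a sequence of configurations can be rescaled at will. For trivial $N$ all
these spaces are points. In that case $\hC_N$ is a genuine operation, while $\oC^{in}_N$ and
$\oC^{out}_N$ only stand for ``insert nothing''.

By their definitions in \cite[4.1.3, 5.1 and 6.1.1]{Me}, the spaces $\oC_n(\C)$ and $\hC_n(\C)$
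are our $\oC_N$ and $\hC_N$ for closed $N$, and $\hC_{n,m}(\bbH)$ is our $\hC_N$ for open $N$.

Kontsevich's space $\oC_{n,m}(\bbH)$ is defined instead by the directions of all subsets $D$,
$\#D\geq2$, of the doubled configuration $(z_i,\bar z_i,x_j)$ in $\C$. It coincides with $\oC_N$
for open $N$. Indeed, if $D$ consists only of $z_i$'s or only of $\bar z_i$'s, its direction is, up
to conjugation, that of $p_A$ for a closed $A$. Otherwise it is the direction of $Lp_A$, where $A$
is the open cluster of the inputs occurring in $D$ and $L$ is linear. The points of such a $D$ can
all collide only on $\R$, so $L$ kills no non-zero vector in the closure of $\fC_A$, and (P1)
applies. When $D$ is the full double of $A$, the map $L$ is injective. Hence each set of
coordinates is a continuous function of the other on the closures.

\subsection{Partitions}\label{partitions}
A {\em partition}\, $\pi$ of $N$ is a set of subclusters $B\leq N$, called {\em blocks}, whose
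sets of inputs partition that of $N$. The cluster $N/\pi$ has the blocks as inputs and is of the same
kind as $N$. A single subcluster $B$ defines a partition whose other blocks are trivial, and we
then write $N/B$.

Call $N$ {\em ordered}\, if its open inputs are ordered. A partition of an ordered cluster is
understood to include an ordering $B_1,\ldots,B_l$ of its open blocks, such that the open inputs of
$B_i$ precede those of $B_j$ for $i<j$. If $B_i$ has $m_i\geq0$ open inputs, put
$$
\var(\pi):=(-1)^{\sum_{i=1}^l(l-i)(m_i-1)}.
$$
For the partition defined by a single subcluster put also
$\delta(B):=(-1)^{e(N/B)}\var(B)$.

\subsection{Morphisms of OCHAs}
The operad $\Mor(\OC)$ has the colours $\{\text{closed},\text{open}\}\times\{in,out\}$. It is
freely generated by the following operations, indexed by ordered clusters and symmetric in the
closed inputs:
\begin{itemize}
\item {\em black}\, corollas $f_N$ of degree $-e(N)$, with inputs $in$ and output $out$;
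\item {\em white}\, corollas $\mu_N^{in}$ and $\mu_N^{out}$ of degree $1-e(N)$, for non-trivial
$N$, with all legs $in$, respectively $out$.
\end{itemize}
As in \cite[A.5]{Me}, it is an operad of transformation type: it consists of an $in$ operad, an
$out$ operad and a bimodule over them. The differential is
\begin{align}
\partial f_N&=\sum_{\pi:\ N/\pi\ \text{non-trivial}}\var(\pi)\,\mu^{out}_{N/\pi}\circ(f_B)_{B\in\pi}
\ -\sum_{B\leq N\ \text{non-trivial}}\delta(B)\,f_{N/B}\circ\mu^{in}_B,\label{df}\\
\partial\mu_N&=\sum_{B\leq N\ \text{non-trivial},\ B\neq N}\delta(B)\,\mu_{N/B}\circ\mu_B
\qquad(\mu=\mu^{in}\ \text{or}\ \mu^{out}).\label{dmu}
\end{align}
For the Koszul rule, the root comes first and the open blocks are taken in their order. The
Appendix compares these formulae with \cite{KS} and with those printed in \cite{Me}.

\subsection{Theorem on the face complex \cite[6.2]{Me}}\label{main}
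{\em The disjoint union
$$
\underbrace{\oC_\bullet(\C)\sqcup\oC_{\bullet,\bullet}(\bbH)}_{in}\ \sqcup\
\hC_\bullet(\C)\sqcup\hC_{\bullet,\bullet}(\bbH)\ \sqcup\
\underbrace{\oC_\bullet(\C)\sqcup\oC_{\bullet,\bullet}(\bbH)}_{out}
$$
is a 4-coloured operad of compact semialgebraic sets, and is free as an operad in sets. Its face
complex is a dg free operad canonically isomorphic to $\Mor(\OC)$. The generators $\mu^{in}_N$,
$f_N$ and $\mu^{out}_N$ correspond to the fundamental chains of those components of $\oC^{in}_N$,
$\hC_N$ and $\oC^{out}_N$ in which the open inputs stand in the given order.}\footnote{One display
in \cite[6.2]{Me} has $\widehat C_{n,0}(\bbH)$ in place of $\hC_n(\C)$. It is the latter space
which occurs there in the disjoint union and in the proof.}

\section{\bf Compactified configuration spaces as a free operad}

\subsection{The splitting}
Fix a partition $\pi$ of $N$. Let $\iota:E_{N/\pi}\to E_N$ put each input at the position of its
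block and recentre. A vector is orthogonal to all the $E_B$ exactly when it is constant on each
block and real on the open ones. So we have an orthogonal decomposition
\begin{equation}\label{split}
E_N=\iota E_{N/\pi}\oplus\bigoplus_{B\in\pi}E_B,\qquad p=\iota q+\sum_{B\in\pi}p_B.
\end{equation}

Call $A\leq N$ {\em inner}\, if $A\leq B$ for some block $B$, and {\em outer}\, otherwise. Let
$A/\pi\leq N/\pi$ consist of the blocks meeting $A$, and declare it closed exactly when $A$ and all
these blocks are closed. Then $A$ is outer if and only if $A/\pi$ is non-trivial. The recipe for
$\iota$ also gives a linear map
$$
\iota_A:E_{A/\pi}\to E_A,\qquad\text{with}\quad(\iota q)_A=\iota_A(q_{A/\pi}).
$$
This map is injective: a vector in its kernel has all blocks at one point, and that point is real
if $A/\pi$ is open. We record three facts.
\begin{itemize}
\item[(S1)] If $q\in\fC_{N/\pi}$ and $A$ is outer, then $(\iota q)_A\neq0$. This is the
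injectivity of $\iota_A$.
\item[(S2)] If $q\in\fC_{N/\pi}$ and $p_B\in\fC_B$, then $\iota q+\sum p_B$ is a configuration
as soon as $\sum|p_B|$ is smaller than the distances between the points of $q$ and, for open $N$,
than the heights of its closed points.
\item[(S3)] Each vector in the closure of $\fC_N$ in $E_N$ equals $\iota q$ for exactly one
partition $\pi$ and one $q\in\fC_{N/\pi}$. The blocks are the groups of coinciding points, and a
block is open exactly when $N$ is open and the group lies on $\R$.
\end{itemize}

\subsection{Compositions}
For $y\in\Pi_{N/\pi}$ and $z=(z_B)\in\prod_{B\in\pi}\Pi_B$ define $y\circ z\in\Pi_N$ by
\begin{equation}\label{comp}
(y\circ z)_A:=\begin{cases}(z_B)_A&\text{if }A\leq B\in\pi,\\
\iota_A(y_{A/\pi})&\text{if $A$ is outer.}\end{cases}
\end{equation}
This map is continuous by (P1), semialgebraic, and compatible with relabelling. It is injective,
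since every subcluster of $N/\pi$ has the form $A/\pi$. It is also associative. Indeed, for two
nested partitions, both iterated composites take the $A$-coordinate from the lowest factor whose
cluster of leaves has $A$ as a subcluster, and both put each input of $A$ at the position of the input
of that factor above it.

\subsubsection{\bf Lemma}\label{lands}
{\em Let $y\in\hC_{N/\pi}$ and $z_B\in\hC_B$. If all $z_B$ lie in $\oC^{in}_B$, or if $y$ lies in
$\oC^{out}_{N/\pi}$, then $y\circ z\in\hC_N$.}

\begin{proof}
Choose configurations $q^k\to y$ and $p_B^k\to z_B$. In the first case we may shrink the $p^k_B$,
and in the second we may magnify the $q^k$, as much as we like without changing the limits. By
(S1) and (S2) we may therefore assume that $p^k:=\iota q^k+\sum p_B^k$ is a configuration, and that
$\sum|p_B^k|\leq\frac1k|(\iota q^k)_A|$ for every outer $A$. For such $A$ we get
$p_A^k\to\iota_A(y_{A/\pi})$ from (P1) and (P2). For $A\leq B$ we have
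$p^k_A=(p_B^k)_A\to(z_B)_A$.
\end{proof}

Formula (\ref{comp}) preserves the property that all sizes are $0$, and also the property that all
sizes are $\infty$. Hence it makes $\oC^{in}$ and $\oC^{out}$ into two copies of one operad, and
$\hC$ into a bimodule over them. This is the 4-coloured operad of the theorem.

\subsection{Lemma on the root}\label{root}
{\em Every $x\in\hC_N$ can be written in exactly one way as $x=q\circ z$, for some partition $\pi$,
with either
\begin{itemize}
\item[(a)] $q\in\fC_{N/\pi}$ and $z_B\in\oC^{in}_B$, or
\item[(b)] $q\in C_{N/\pi}\subset\oC^{out}_{N/\pi}$ and $z_B\in\hC_B$.
\end{itemize}}

\begin{proof}
We may assume that $N$ is non-trivial. Let $x_N=(r,u)$ and choose configurations $p^k\to x$. Put
$v=ru$ if $r<\infty$, and $v=u$ if $r=\infty$. Thus $v$ is the limit in $E_N$ of $p^k$,
respectively of $p^k/|p^k|$. By (S3) we can write $v=\iota q$ with $q\in\fC_{N/\pi}$. Let
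$z_B:=(x_A)_{A\leq B}$. This is the limit of the $p_B^k$, so it lies in $\hC_B$.

For outer $A$ we have $v_A\neq0$ by (S1). If $r<\infty$, then $x_A=v_A$ for these $A$, and
$p_B^k\to v_B=0$ for every block. This is (a). If $r=\infty$, then $x_A=(\infty,v_A/|v_A|)$ for
these $A$. After normalizing $q$, this is (b).

Conversely, a composite of type (a) has $r<\infty$ and $ru=\iota q$, while one of type (b) has
$r=\infty$ and $u=\iota q/|\iota q|$. So $x_N$ determines the type, and by (S3) it determines $\pi$
and $q$. The $z_B$ are coordinates of $x$.
\end{proof}

\subsection{Corollary}\label{free}
{\em As an operad in sets, $\oC^{in}\sqcup\hC\sqcup\oC^{out}$ is freely generated by the spaces
$\fC_N$ (black vertices) and two copies of the spaces $C_N$ (white vertices). The stratum given by
a tree with cluster of leaves $N$ and with $w$ white vertices is an orientable manifold of
dimension $e(N)-w$. Its closure is obtained by adding strata of smaller dimension.}

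\begin{proof}
If $x\in\oC^{out}_N$ with $N$ non-trivial, then $x$ is of type (b) and all $z_B$ lie in
$\oC^{out}_B$. In type (b) we have $e(B)<e(N)$ for every block. So induction on $e(N)$ writes each
point of $\oC^{out}_N$, and hence of its copy $\oC^{in}_N$, uniquely as a tree of generators. The
same induction then applies to $\hC_N$.

Composition along a tree is a continuous injection on the product of the compactified vertex
spaces. It is therefore a homeomorphism of that product onto the closure of the stratum. The added
points belong to trees with more white vertices. Finally, by (\ref{split}) the numbers $e$ of the
vertices add up to $e(N)$, and each white vertex loses one dimension.
\end{proof}

\section{\bf The face complex}

\subsection{Fundamental chains}\label{chains}
Let $X$ be one of our compact spaces, and let $X_d$ be the union of its strata of dimension at
most $d$. By Corollary \ref{free}, $X_d$ is a compact semialgebraic set, and $X_d\setminus X_{d-1}$
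is the topological disjoint union of the $d$-dimensional strata. So the group
$$
H_d(X_d,X_{d-1})=H_d^{BM}(X_d\setminus X_{d-1})
$$
has as a basis the (Borel--Moore) fundamental classes of the components of these strata. In any
compatible triangulation it is the group of $d$-chains in $X_d$ with boundary in $X_{d-1}$, and the
basis consists of the fundamental chains of the $d$-dimensional faces. These groups, with the usual
boundary operator, form the {\em face complex}.

A composition maps a product of strata homeomorphically onto a stratum. Hence the cross product
makes the face complex into a dg operad. By Corollary \ref{free} this operad is free on the
classes of the components of $\fC_N$ and of the two copies of $C_N$.

For an ordered cluster $N$, orient $E_N$ and $S(E_N)$ by
$$
(\text{translations})\oplus E_N=\C^n\times\R^m,\qquad(0,\infty)\times S(E_N)=E_N\setminus0.
$$
Denote by $f_N$, $\mu_N^{in}$ and $\mu_N^{out}$ the classes of the components selected by the
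ordering. They have the required degrees. They are symmetric in the closed inputs, because
permutations of complex coordinates preserve orientation. It remains to prove (\ref{df}) and
(\ref{dmu}).

\subsection{Strata of codimension one}
By Corollary \ref{free}, the codimension one strata of $\hC_N$ are given by the trees with one
white vertex. That vertex is either an $out$ root or an $in$ vertex below a black root. We regard
each such stratum $Z$ also as an open subset of the boundary of a model manifold $M$:
$$
\begin{array}{llll}
(\infty)&Z=C_{N/\pi}\times\prod_{B\in\pi}\fC_B,\quad&M=\hE_{N/\pi}\times\prod_{B\in\pi}E_B,\quad&
\text{$Z$ lies at size $\infty$;}\\[1.5mm]
(0)&Z=\fC_{N/B}\times C_B,&M=E_{N/B}\times\hE_B,&\text{$Z$ lies at size $0$.}
\end{array}
$$
The splitting (\ref{split}) identifies the interior of $M$ with an open subset of $E_N$.

\subsubsection{\bf Lemma}\label{collar}
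{\em These identifications give a homeomorphism from a neighbourhood of $Z$ in $M$ onto a
neighbourhood of $Z$ in $\hC_N$.}

\begin{proof}
By (S2), the interior points of $M$ near $Z$ are configurations. So
$U:=Z\cup(\fC_N\cap\operatorname{int}M)$ is open in $M$, and we have a map $\alpha:U\to\hC_N$.
To check that it is continuous, let $p=\iota q+\sum p_B$ tend in $M$ to a point of $Z$. For
$A\leq B$ we have $p_A=(p_B)_A$. For outer $A$, the difference $p_A-(\iota q)_A$ is negligible
compared with $(\iota q)_A$, by (S1). So by (P1) and (P2) each $p_A$ tends to the value
(\ref{comp}), as required.

In the other direction, the map $p\mapsto(q,(p_B))$ extends to a continuous map $\beta$ from a
neighbourhood of $Z$ in $\hC_N$ to $M$. Indeed, $p_B$ is read from the coordinate $x_B$, and $q$ is
obtained by applying the linear projection $E_N\to E_{N/\pi}$ to $x_N=(r,u)$. In case $(\infty)$
this projection does not kill $u$ near $Z$, so (P1) applies. In case $(0)$ we have $r<\infty$ near
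$Z$, and we project the vector $ru$.

Both maps are the identity on $Z$. They are mutually inverse on configurations, which are dense on
both sides. Hence they are mutually inverse near $Z$.
\end{proof}

\subsection{Induced orientations and the end of the proof}
The coefficient of a component of $Z$ in $\partial f_N$ is local, so by Lemma \ref{collar} we can
compute it in $M$. The components of $Z$ adjacent to the chosen component of $\fC_N$ are given by
the partitions of the ordered cluster $N$, as defined in \S\ref{partitions}.

We first compare the orientations of $M$ and $E_N$. Closed blocks contribute only even-dimensional
summands and can be ignored. The open blocks contribute to $\C^n\times\R^m$ the oriented sum
$$
(\R\oplus E_{B_1})\oplus\cdots\oplus(\R\oplus E_{B_l}).
$$
To reach (\ref{split}) we move the $l$ lines to the front and split off the common translation.
The space $E_{B_i}$ has dimension $m_i-1$ modulo $2$ and is crossed by $l-i$ lines. So the two
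orientations differ by $\var(\pi)$.

Now $\partial\hE=\{\infty\}\times S(E)-\{0\}\times S(E)$. In case $(\infty)$ the factor $\hE$ comes
first in $M$, and the coefficient is $\var(\pi)$. In case $(0)$ it comes after $E_{N/B}$, and the
coefficient is $-(-1)^{e(N/B)}\var(B)=-\delta(B)$. This proves (\ref{df}).

Finally, let $N$ be non-trivial and let $f_1$ be the black corolla of the trivial cluster $N/N$.
The only term of (\ref{df}) with root $f_1$ is $-f_1\circ\mu^{in}_N$, and the boundary of a tree
with a white root consists of trees with a white root. So the trees with root $f_1$ in the identity
$\partial^2f_N=0$ give
$$
-f_1\circ\partial\mu^{in}_N+\sum_{B\neq N}\delta(B)\,f_1\circ\mu^{in}_{N/B}\circ\mu^{in}_B=0.
$$
By freeness this is (\ref{dmu}) for $\oC^{in}$, and hence for its copy $\oC^{out}$. Theorem
\ref{main} is proved.\hfill$\square$

\medskip

Closed clusters alone give the operad of $L_\infty$-morphisms, with degrees shifted. Open clusters
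without closed inputs give the operad of $A_\infty$-morphisms. Here are two mixed examples, in which
we index an open cluster by $(n,m)$.

\subsubsection{\bf The case $\hC_{1,1}(\bbH)$}
The cone $\fC_{1,1}$ is the half-plane with coordinate $z-x$. There are two non-trivial
subclusters, and they record $z-x$ and $\operatorname{Im}z$. The compactification is a hexagon:
\begin{align*}
\partial f_{1,1}={}&\mu^{out}_{1,1}(f^c_1,f_{0,1})+\mu^{out}_{0,2}(f_{0,1},f_{1,0})
-\mu^{out}_{0,2}(f_{1,0},f_{0,1})\\
&-f_{0,1}(\mu^{in}_{1,1})+f_{0,2}(\,\cdot\,,\mu^{in}_{1,0})-f_{0,2}(\mu^{in}_{1,0},\,\cdot\,),
\end{align*}
where $f_1^c$ belongs to the trivial closed cluster. The sides are the arc at infinity, two vertical
segments at infinity, the arc around $0$, and the two real half-axes. (The last two are missing from
the picture in \cite[6.2.3]{Me}, although the general formula there contains them.)

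\subsubsection{\bf The case $\hC_{2,0}(\bbH)$}
There are four non-trivial subclusters: the closed $\{1,2\}$ and the open $\{1\}$, $\{2\}$,
$\{1,2\}$. There are six partitions with non-trivial quotient: one closed block, two closed blocks,
a closed and an open block (in two ways), and two open blocks (in two orders). These give the ten
faces drawn in \cite[6.2.4]{Me}.

\section{\bf Semialgebraic structure}

\subsection{Corners}
The faces of $\hC_N$ are in general not those of a manifold with corners \cite{MW}. For example,
write $\mu_k=\mu^{out}_{0,k}$ and $f_k=f_{0,k}$. In the 3-dimensional space $\hC_{0,4}(\bbH)$ the
vertex $\mu_2(\mu_2(f_1,f_1),\mu_2(f_1,f_1))$ lies on four 2-dimensional faces,
$$
\mu_4(f_1,f_1,f_1,f_1),\quad\mu_3(f_2,f_1,f_1),\quad\mu_3(f_1,f_1,f_2),\quad\mu_2(f_2,f_2).
$$
The assertion of \cite[6.3]{Me} that the spaces are semialgebraic manifolds is nevertheless true.
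It follows by iterating the splitting and using Birch's theorem \cite[\S2]{PS}, which says the
following. {\em For a finite set $\Lambda\subset\Z^d$, let $P\subset[0,\infty)^\Lambda$ be the
closure of $P^\circ=\{(t^a)_{a\in\Lambda}\mid t\in(0,\infty)^d\}$. Then $\xi\mapsto\sum\xi_aa$ is a
homeomorphism of $P$ onto the convex cone spanned by $\Lambda$, and it takes $P^\circ$ onto the
relative interior.} The toric local model used below is the one found in \cite{MW} for the
multiplihedra.

\subsection{Proposition}
{\em The space $\hC_N$ is a compact semialgebraic manifold with boundary, and its interior is
$\fC_N$.}

\begin{proof}
Fix $x\in\hC_N$. For a vertex $v$ of its tree, let $N_v\leq N$ be the cluster of leaves below $v$,
and let $\pi_v$ be its partition by the inputs of $v$. Put
$E^v:=\iota E_{N_v/\pi_v}\subset E_{N_v}$, and keep only the vertices with $E^v\neq0$. Write $w<v$
if $w$ is below $v$. By (\ref{split}) we have $E_N=\bigoplus E^v$ and
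$E_{N_v}=\bigoplus_{w\leq v}E^w$. Write $p=\sum t_vu_v$ with $t_v>0$ and $u_v\in S(E^v)$. Let
$\Lambda$ consist of the exponents of the monomials
$$
t_w/t_v\ \ (w<v),\qquad t_v\ \ (v\text{ black or }in),\qquad1/t_v\ \ (v\text{ black or }out),
$$
and put $M:=P\times\prod S(E^v)$.

The direction of $x_{N_v}$ lies in $E^v$. Its size is $0$, finite and positive, or $\infty$
according as $v$ is $in$, black or $out$. So the $u_v$ and all the monomials extend continuously
near $x$, and the ratios $t_w/t_v$ vanish at $x$. This gives a map $\beta$ from a neighbourhood of
$x$ to $M$.

Conversely, for a non-trivial $A\leq N$, descend the tree to the vertex $v$ at which $A\leq N_v$ is
outer for $\pi_v$. Then
$$
p_A=t_v\Big((u_v)_A+\sum_{w<v}\frac{t_w}{t_v}(u_w)_A\Big).
$$
The function $t_v:P\to[0,\infty]$ is continuous, and by (S1) the bracket is non-zero at $\beta(x)$.
This gives a continuous map $\alpha$ from a neighbourhood of $\beta(x)$ to $\Pi_N$, and
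$\alpha\beta$ is the identity near $x$ by density. The points of $P^\circ\times\prod S(E^v)$ near
$\beta(x)$ are configurations. Indeed, all their $p_A$ are non-zero, and for open $N$ the sign of the
height of a closed input is a direction coordinate, hence is positive as it is at $x$. By density
again, $\alpha$ and $\beta$ are mutually inverse semialgebraic homeomorphisms between
neighbourhoods in $M$ and in $\hC_N$. A convex polyhedral cone is a semialgebraic manifold with
boundary, so Birch's theorem finishes the proof.
\end{proof}

\appendix
\section{\bf Signs in the operad of OCHA morphisms}

In \cite[\S2.8]{KS} an OCHA is a codifferential $Q$ on the coalgebra
$\odot^\bullet(V_c[2])\otimes\bigotimes^\bullet(V_o[1])$, built from degree $1$ components indexed
by ordered clusters. A morphism is a coalgebra map $F$, built from degree $0$ components
$\tilde f_N$, with $Q^{out}F=FQ^{in}$. Write $Q=d-\tilde\mu$, where $d$ is the part indexed by the
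trivial clusters. In components, the equations $Q^2=0$ and $Q^{out}F=FQ^{in}$ are then (\ref{dmu})
and (\ref{df}) for $\tilde\mu$ and $\tilde f$, with every $\var$ and $\delta$ replaced by $1$.

To undo the shifts, regard them as tensor products with lines of degrees $-2$ and $-1$. Put
$\tilde f_N=f_N\otimes\sigma_N$ and $\tilde\mu_N=\mu_N\otimes\sigma_N$, where $\sigma_N$ is the map
of degree $e(N)$ sending the product of the basis vectors of the input lines to that of the output
line. In $\tilde\mu_{N/\pi}\circ(\tilde f_B)$, composing the $\sigma$'s and moving the $f$'s past
them produces the sign with exponent
$$
\sum_{i<j}m_i(m_j-1)+\sum_{i<j}(m_i-1)(m_j-1)+(l-1)\sum_j(m_j-1)\ \equiv\ \sum_j(l-j)(m_j-1)\pmod2.
$$
This sign is $\var(\pi)$. If a single $\mu_B$ is inserted instead, its parity is opposite to that of
$f_B$. Moving it past $\sigma_{N/B}$ costs a further $(-1)^{e(N/B)}$, and the sign is $\delta(B)$.
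Thus the representations of the operad defined by (\ref{df}) and (\ref{dmu}) are exactly the
morphisms of OCHAs.

Explicitly, $\delta(B)=1$ if $N$ is closed. If $N$ is open with $m$ open inputs, then
$$
\delta(B)=\begin{cases}(-1)^{m-1}&\text{if $B$ is closed,}\\
(-1)^{k+l(m-k-l)}&\text{if $B$ is open, has $l$ open inputs and comes after $k$ others.}\end{cases}
$$
So (\ref{df}) and (\ref{dmu}) are the formulae of \cite[4.1, 4.2, 5.1.1 and 6.1.2]{Me}, with three
corrections dictated by \cite{KS}. The last exponent is printed there with $n$ in place of $m$. The
factor $(-1)^{m-1}$ is not shown there. And the printed ranges of summation omit the term in which
all the closed inputs collapse, although it appears in the example \cite[6.2.4]{Me}.

\end{document}
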